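\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\opt}{\textsf{OPT}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\side}{\operatorname{side}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{\mathcal Q}

\title{\textsc{A $(3+\eps)$-Approximation and a Quasi-Polynomial Scheme for TSP with Pseudo-Disks}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dumitrescu and T\'oth found a constant-factor approximation for the traveling salesman problem with disk neighborhoods, and asked whether one exists for pseudo-disks. We show that it does, and that the constant is small: for every fixed $\eps>0$, a tour of $n$ pseudo-disks that is at most $3+\eps$ times longer than the optimum can be found in polynomial time. The ratio $1+\eps$ can be reached in quasi-polynomial time. The regions may overlap to any depth, and need not be convex, fat, or of comparable sizes.

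The polynomial-time algorithm first builds a tour that passes near all small regions. Contracting this tour in a planar support yields separators of simple structure, and these allow us to solve the remaining weighted hitting set problem almost optimally.
\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of the \emph{traveling salesman problem with neighborhoods} (TSPN) is a set of $n$ regions in the plane. A \emph{tour} is a closed curve that meets all of them, and the goal is to find a shortest tour. The problem was introduced by Arkin and Hassin~\cite{AH94}. When the regions are points it is the Euclidean TSP, which is NP-hard and has a polynomial-time approximation scheme (PTAS)~\cite{Ar98,Mi99}. For larger regions, what is known depends strongly on their shapes and on how they overlap. This paper is about \emph{pseudo-disks}, that is, Jordan regions whose boundaries cross pairwise at most twice. Examples include disks, homothets of a convex body, and pairwise disjoint simple polygons.

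\paragraph{Related work.}
Mata and Mitchell~\cite{MM95} obtained the ratio $O(\log n)$ for arbitrary connected regions. Constant ratios are known for connected regions of comparable diameters~\cite{DM03}, for disjoint fat convex regions~\cite{BGK05,EFS09}, and for disjoint connected regions~\cite{Mi10}; see~\cite{Arm26} for recent work on disjoint star-shaped regions. Approximation schemes exist for fat regions that are disjoint or weakly disjoint~\cite{CJ18,Mi07,Sp14}, and for parallel segments of comparable lengths~\cite{GS25}. Bateni et al.~\cite{BDHM16} gave a PTAS for group Steiner tree in planar graphs when the groups are faces.

The closest result to ours is due to Dumitrescu and T\'oth~\cite{DT}, who gave a polynomial-time $O(1)$-approximation for disks of arbitrary radii and overlaps. They reduce the problem, up to constant factors, to weighted hitting set for disks, and then apply the algorithm of Chan et al.~\cite{CGKS12}. Their constant is not specified. Their Question~2 asks for a constant ratio for objects of linear union complexity, and names pseudo-disks in particular. We are not aware of a published ratio better than $O(\log n)$ for pseudo-disks.

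\paragraph{Degree of approximation.}
For general connected regions in the plane, a ratio below $2$ is NP-hard to achieve~\cite{SS05}. The problem is APX-hard already for line segments of nearly equal lengths~\cite{EFS09}. Slightly thickened segments have boundaries that cross at most four times, so one cannot expect an approximation scheme once four crossings are allowed.

\paragraph{Our results.}
We answer the question of~\cite{DT} for pseudo-disks. Both algorithms below are deterministic, and $N$ denotes the size of the input.

\begin{theorem}\label{thm:three}
For every fixed $\eps>0$, there is a polynomial-time algorithm that, given $n$ pseudo-disks in the plane, returns a tour whose length is at most $3+\eps$ times the optimum.
\end{theorem}

\begin{theorem}\label{thm:qptas}
Given $n$ pseudo-disks in the plane and $0<\eps\le 1/2$, a tour whose length is at most $1+\eps$ times the optimum can be found in time $(n/\eps)^{O(\eps^{-4}\log^4(n/\eps))}N^{O(1)}$.
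\end{theorem}

Thus TSP with pseudo-disks is not APX-hard, unless every problem in NP can be solved in quasi-polynomial time. The proof of Theorem~\ref{thm:three} also gives the following.

\begin{corollary}\label{cor:k}
If the regions are given as a union of $k$ families of pseudo-disks, the ratio $2k+1+\eps$ can be achieved in polynomial time for every fixed $\eps>0$. For example, the ratio is $5+\eps$ for horizontal and vertical segments of arbitrary lengths.
\end{corollary}

The natural common strengthening of the two theorems would be a PTAS for pseudo-disks. We do not prove this, and we do not settle the question of~\cite{DT} for all classes of linear union complexity.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Definitions.}
A family of closed Jordan regions is a family of \emph{pseudo-disks} if any two boundaries are disjoint or meet in exactly two points, at which they cross. We also allow families of compact connected sets that become pseudo-disks after an arbitrarily small enlargement, such as disks with tangencies or parallel segments. The regions are bounded by $N$ algebraic arcs of constant degree in total. We work on a real RAM, on which semialgebraic computations with a constant number of variables take polynomial time~\cite{BPR06}. The length of an optimal tour is denoted by $\opt$.

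All squares are closed and axis-parallel. Two interior-disjoint squares are \emph{adjacent} if their boundaries share a segment of positive length. In a tiling by squares, the tiles that meet a connected set are connected under adjacency.

We may assume that $1/\eps$ is an integer and $\eps\le 1/10$. It suffices to prove the ratios $3+O(\eps)$ and $1+O(\eps)$. Constants hidden in $O_\eps$, $\Omega_\eps$ and $\Theta_\eps$ depend on $\eps$ only. We put
\[
\theta=\frac{\eps}{10},\qquad A=\frac{20}{\eps\theta}.
\]

\paragraph{Supports and separators.}
A family of connected regions is \emph{non-piercing} if the difference of any two members is connected. Pseudo-disks are non-piercing. We use the following theorem; see~\cite{Ke20} for related results.

\begin{theorem}[Raman and Ray~\cite{RR18}]\label{thm:rr}
Let $\mathcal A$ and $\mathcal B$ be finite non-piercing families of regions in general position. There is a planar graph on $\mathcal B$ in which, for every $R\in\mathcal A$, the members of $\mathcal B$ that meet $R$ induce a connected subgraph.
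\end{theorem}

\begin{lemma}\label{lem:support}
Let $\Q$ be a finite set of interior-disjoint squares. There is a planar graph $H$ on $\Q$ that joins every two adjacent squares, and in which the squares meeting any given input region induce a connected subgraph.
\end{lemma}
\begin{proof}
Enlarge the regions slightly to generic polygonal pseudo-disks. Each region then meets the same squares as before, and meets their interiors. For every two adjacent squares, add a tiny disk around a generic point of their common boundary. This disk meets only those two squares and crosses no region boundary, so we still have pseudo-disks. Now shrink the squares slightly, so that they become disjoint and all incidences are kept, and apply Theorem~\ref{thm:rr}.
\end{proof}

We call $H$ a \emph{support} for $\Q$. Apart from connectedness, Lemma~\ref{lem:support} is the only property of the regions that our analysis needs. A \emph{separation} of a graph is a partition $(V_1,S,V_2)$ of its vertices with no edge between $V_1$ and $V_2$.

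\begin{theorem}[Lipton and Tarjan~{\cite[Theorem~4 and the proof of Lemma~2]{LT79}}]\label{thm:lt}
A planar graph with $w$ vertices and nonnegative vertex weights has a separation in which each of $V_1,V_2$ has at most $2/3$ of the total weight, and $|S|\le\sqrt{8w}$. If a rooted spanning tree is given, the bound on $|S|$ can be replaced by the requirement that $S$ is the union of two tree paths that end at the root.
\end{theorem}

We count repeated separations with the potential $\varphi_c(w)=\max\{0,w-c/4\}$.

\begin{lemma}\label{lem:pot}
Let $a,w_1,w_2\ge0$ and $w_1+w_2\le w+a$. Then $\varphi_c(w_1)+\varphi_c(w_2)\le\varphi_c(w)+a$. If, in addition, $w>c$, $a\le c/8$ and $w_1,w_2\le 2w/3+a$, then $\varphi_c(w_1)+\varphi_c(w_2)\le\varphi_c(w)-c/8$.
\end{lemma}
\begin{proof}
The first claim is immediate. In the second, the left side is at most $w+a-c/2$, or $2w/3+a-c/4$, or $0$, according as two, one, or none of $w_1,w_2$ exceed $c/4$. Each of these is at most $w-3c/8$.
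\end{proof}

\paragraph{Dynamic programs.}
Our dynamic programs are given by \emph{states} and \emph{rules}. A rule replaces a state by a possibly empty list of states, at a nonnegative cost. The \emph{value} of a state is the least total cost of a finite tree of rules that eliminates it. Some optimal tree repeats no state along a branch. Hence Bellman--Ford iteration finds all values, and an optimal rule for each state, in time polynomial in the total size of the rules.

\paragraph{Algorithm outline.}
In Section~\ref{sec:pre} we discretize the plane and compute a tour $T$ of length $(1+O(\eps))\opt$ whose distance from each region is at most proportional to the diameter of that region. In Section~\ref{sec:grid} we subdivide the plane into cells that grow with their distance from $T$. The regions missed by $T$ can then be visited by curves of constant complexity, called gadgets, at total cost $(2+O(\eps))\opt$. In Section~\ref{sec:hit} we find gadgets of almost this cost in polynomial time. Theorem~\ref{thm:qptas} is proved in Section~\ref{sec:qptas}, which does not use $T$.

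The plan of a base tour followed by a hitting set problem on a stratified grid is taken from~\cite{DT}; such grids were introduced by Mitchell~\cite{Mi10}. Random shifts are due to Arora~\cite{Ar98}. Planar separators were used for geometric hitting sets by Mustafa and Ray~\cite{MR10}, and for quasi-polynomial schemes in~\cite{AW13,MRR15}. The main new step is in Section~\ref{sec:hit}. There each separator consists essentially of two paths descending to $T$, and a subproblem is split only when its description becomes too long.

\section{Preprocessing}\label{sec:pre}

Let $\rho$ be the side of a smallest square that meets all regions. If $\rho=0$, a single point is an optimal tour. Otherwise $\rho\le\opt\le 2n\rho$, and we choose the unit of length so that $\rho=An/\eps$. Then
\begin{equation}\label{eq:unit}
An\le\eps\,\opt .
\end{equation}
Let $M=2^h$ be the least power of two with $M\ge100n\rho$. Thus $M\ge 50\,\opt$ and $h=O(\log(n/\eps))$.

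A \emph{board} is a square of side $M$, together with its complete quadtree down to unit squares, called \emph{pixels}. For pixel centers $x,y$, let $t(x,y)$ be the sum of the sides of the quadtree squares that contain exactly one of $x$ and $y$.

\begin{lemma}\label{lem:board}
One can compute in polynomial time a list of boards, one of which contains a closed polygon $\Gamma$ whose vertices are at most $n$ distinct pixel centers, such that:
\begin{enumerate}\itemsep0pt
\item[\rm(i)] every region meets the pixel of some vertex of $\Gamma$;
\item[\rm(ii)] $\len(\Gamma)\le(1+\eps)\opt$;
\item[\rm(iii)] some vertex $p_0$ of $\Gamma$ is at distance at least $M/4$ from the boundary of the board;
\item[\rm(iv)] the sum of $t(x,y)$ over the edges $xy$ of $\Gamma$ is at most $3h\len(\Gamma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a point of each region on an optimal tour. Move these points to the centers of their squares in a unit grid, and shortcut repetitions. This adds at most $\sqrt2\,n$ to the length, which gives (i) and (ii). Fix a vertex $p_0$, and place the board so that $p_0$ is the center of a uniformly random pixel of the central $M/2\times M/2$ block. Then (iii) holds and $\Gamma$ lies in the board. For each of the $h$ sides $s\le M/2$, the points $x,y$ lie in different squares of side $s$ with probability at most $\sqrt2\,|xy|/s$. So the expectation of $t(x,y)$ is at most $3h|xy|$, and (iv) holds for some placement.

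The \emph{pattern} of a board records which regions meet which pixels. If we translate the board together with $\Gamma$ to a position with the same pattern, (i)--(iv) remain true. The positions at which a given region meets a given pixel form a planar semialgebraic set of polynomial complexity. Listing one position from each cell, of any dimension, of the arrangement of these $nM^2$ sets gives every pattern.
\end{proof}

Both algorithms try all listed boards that meet every region, and return the best tour found. The first algorithm also tries all pixel centers $p_0$ that satisfy (iii). From now on we analyze the correct choice.

\paragraph{The base tour.}
We use a greedy selection similar to those in~\cite{DT,EFS09}. First select $\{p_0\}$. Then scan the regions by nondecreasing diameter, and select $R$ if its distance from every previously selected set exceeds $\diam(R)/\eps$. Pick one point from each selected set, and let $T$ be a $(1+\eps)$-approximate tour of these points~\cite{Ar98,Mi99}. Write $d(x)=\dist(x,T)$.

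\begin{lemma}\label{lem:base}
We have $\len(T)\le(1+\eps)(1+2\eps)^2\,\opt$. For every region $R$ and every $y\in R$, we have $\diam(R)\ge\eps\, d(y)/2$.
\end{lemma}
\begin{proof}
Detours of length at most $\sqrt2$ turn $\Gamma$ into a tour $\Gamma'$ through $p_0$ of length at most $(1+2\eps)\opt$. The open neighborhoods of radius $\diam(R)/(2\eps)$ of the selected regions $R$ are pairwise disjoint and avoid $p_0$. The length of $\Gamma'$ in the neighborhood of $R$ is at least $\diam(R)/\eps$. Thus detours to the picked points cost at most $2\sum\diam(R)\le2\eps\len(\Gamma')$, which proves the first claim.

Every region $R$ is within distance $\diam(R)/\eps$ of a selected set of no larger diameter. Hence $d(y)\le(1/\eps+2)\diam(R)\le2\diam(R)/\eps$.
\end{proof}

In particular $\len(T)\le M/25$, so $T$ stays far from the boundary of the board. We discard any choice for which this bound fails. Call a region \emph{live} if its distance from $T$ exceeds $2A$. By~\eqref{eq:unit}, all other regions can be visited by detours from $T$ of total length at most $4\eps\,\opt$.

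\section{Stratified Grids, Fibers, and Gadgets}\label{sec:grid}

The pixels that meet $T$ form the \emph{ground}. They are connected under adjacency, and no live region meets them. The \emph{cells} are the maximal quadtree squares $Q$ with $\dist(Q,T)\ge A\side(Q)$, together with the remaining pixels outside the ground. Cells and ground pixels tile the board. By maximality, for every point $x$ of a cell $Q$,
\begin{equation}\label{eq:whitney}
\frac{d(x)}{2A+3}\le\side(Q)\le\max\Bigl\{1,\frac{d(x)}A\Bigr\}.
\end{equation}
Sides are powers of two, so the sides of adjacent cells differ by a factor of at most $2$. In particular, a cell is adjacent to at most $8$ cells.

Let $\omega(Q)$ be the least possible sum of sides along a path of adjacent cells that starts with $Q$ and ends with a cell adjacent to the ground. Fix a shortest-path forest for $\omega$. The path from $Q$ in this forest is the \emph{fiber} of $Q$, and $Q$ is its \emph{top}. A fiber contains the fiber of each of its cells.

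\begin{lemma}\label{lem:fiber}
We have $\side(Q)\le\omega(Q)=O_\eps(\side(Q))$, and each fiber has $O_\eps(\log M)$ cells.
\end{lemma}
\begin{proof}
Join a point $x\in Q$ to a nearest point of $T$ by a segment. The cells meeting this segment include a path from $Q$ to the ground. The part of the segment on which $2^i\le1+d<2^{i+1}$ has length at most $2^i$. By~\eqref{eq:whitney} it meets only cells of side $\Theta_\eps(2^i)$, and so only $O_\eps(1)$ of them. Summing over $i$ gives $\omega(Q)=O_\eps(1+d(x))=O_\eps(\side(Q))$. It follows that $\omega$ drops by a factor of $1+\Omega_\eps(1)$ in each step along a fiber.
\end{proof}

A \emph{face} is a component of the complement of the ground in the plane. Each live region lies in one face, and so does the interior of each cell. For a face $F$ and $j\ge1$, let $L_j(F)$ be the set of cells of $F$ with $\omega\le2^j$.

\begin{lemma}\label{lem:face}
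The set $L_j(F)$ is connected under adjacency.
\end{lemma}
\begin{proof}
The pixels of $F$ that touch the ground, along a side or at a corner, are cells with $\omega\le2$. The ground is connected, so the boundary of $F$ is a single closed walk. Following this walk shows that these pixels are connected under adjacency. Every cell of $L_j(F)$ is joined to one of them by its fiber, which lies in $L_j(F)$.
\end{proof}

\paragraph{Gadgets.}
A \emph{gadget} is a connected union of the boundaries of at most $A$ convex polygons, each having at most $\kappa$ vertices, all at pixel corners. Here $\kappa=O_\eps(1)$ is fixed in the proof of Lemma~\ref{lem:bundles}. There are polynomially many gadgets. The \emph{cost} of a gadget is the sum of the perimeters plus twice its distance from $T$, so it can be inserted into $T$ at this cost.

A gadget \emph{handles} a cell if it meets every live region that meets the cell. For a cell $Q$, the gadget $\partial Q$ has cost $O_\eps(\side(Q))$ and handles $Q$. Indeed, if a live region $R$ contains $y\in Q$, then $\diam(Q)\le\sqrt2\,d(y)/A<\diam(R)$ by~\eqref{eq:whitney} and Lemma~\ref{lem:base}.

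\begin{lemma}\label{lem:bundles}
There is a collection of sets of cells, called \emph{bundles}, and for each bundle a gadget that handles all of its cells, such that:
\begin{enumerate}\itemsep0pt
\item[\rm(i)] every live region meets a cell of some bundle;
\item[\rm(ii)] every bundle is connected and consists of $O_\eps(1)$ cells, all with $\omega>2$;
\item[\rm(iii)] the gadgets have total cost at most $(2+O(\eps))\opt$;
\item[\rm(iv)] the sides of all cells that occur in bundles add up to $O_\eps(\opt)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the maximal arcs of $\Gamma$ on which $d>A$, and keep the closures of those that contain a vertex. There are at most $n$ of them. Since $p_0\in T$, we have $d=A$ at both ends of each. Cut each arc greedily into \emph{pieces}: a piece that starts at $x$ has length $\theta d(x)$, except that the last piece may be shorter.

Take a piece that starts at $x$, and put $\delta=d(x)\ge A$. By~\eqref{eq:whitney}, the cells meeting the piece have side $\Theta_\eps(\delta)$ and diameter at most $2\delta/A$. There are $O_\eps(1)$ of them, so their convex hull $K$ has at most $\kappa=O_\eps(1)$ vertices. The convex hull of a curve has perimeter at most twice the length of the curve. Hence the perimeter of $K$ is at most
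\[
2\theta\delta+4\pi\delta/A\le(2+\eps)\theta\delta .
\]
In particular $\diam(K)\le2\theta\delta=\eps\delta/5$, and $d\ge(1-2\theta)\delta$ on $K$. By Lemma~\ref{lem:base}, a region that meets $K$ has larger diameter than $K$, so it meets $\partial K$. For the last piece of an arc we have $\delta\le2A$, and the perimeter of $K$ is at most $A$.

Group the pieces of each arc into blocks of $A$ consecutive pieces; the last block may have fewer. The cells that meet a block form a bundle. Its gadget consists of the boundaries of the inclusion-maximal polygons $K$ of the block. The union of these polygons is connected, and two intersecting convex polygons that are not nested have intersecting boundaries. So the gadget is connected, and it handles the cells of the bundle.

The polygons avoid $T$, so the distance of the gadget from $T$ is at most the minimum of $d$ on the block. For the last block of an arc this minimum is $A$. Any other block has length at least $A\theta=20/\eps$ times the minimum. The total cost is therefore at most $(2+2\eps)\len(\Gamma)+3An$, which gives (iii).

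A live region meets the pixel of a vertex $v$ of $\Gamma$, and $d(v)>A$. This gives (i). If a cell $Q$ contains a point $x$ with $d(x)\ge A$, then $A\le\sqrt2\,(\omega(Q)+1)$, so $\omega(Q)>2$. This gives (ii). Finally, the cells meeting a piece have total side $O_\eps(1)$ for a last piece, and $O_\eps(1)$ times the length of the piece otherwise. This gives (iv).
\end{proof}

\section{Hitting Sets for Gadgets and Pseudo-Disks}\label{sec:hit}

We now find gadgets that hit all live regions and cost almost as little as those of Lemma~\ref{lem:bundles}. Let $c\ge64$ be an integer depending only on $\eps$, to be fixed later. The constants hidden in $O_\eps$ do not depend on $c$. Let $J\ge1$ be the least integer such that $\omega\le2^J$ for all cells.

An \emph{item} is either a fiber or a single cell. In the second case we call it a \emph{single}, and it is its own top. For a set $I$ of items, $B(I)$ is the set of all cells in its items, and $\Phi(I)$ is the set of cells in its fibers. A \emph{state} is a tuple $\sigma=(F,j,I,C)$, where
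\begin{itemize}\itemsep0pt
\item $F$ is a face, and $j\in\{1,\dots,J\}$ is the \emph{level};
\item $I$ is a set of at most $2c$ items;
\item $C$ is a union of connected components of $L_j(F)\setminus\Phi(I)$.
\end{itemize}
Its \emph{demand} $U(\sigma)$ is the set of live regions that meet a cell of $C$ and no cell of $B(I)$. Note that singles may belong to $C$.

\begin{lemma}\label{lem:states}
For fixed $\eps$ and $c$, the states can be listed in polynomial time.
\end{lemma}
\begin{proof}
There are $M^{O(c)}$ choices of $F$, $j$ and $I$. By Lemma~\ref{lem:face}, either $L_j(F)\setminus\Phi(I)$ is connected, or each of its components is adjacent to a cell of $\Phi(I)$. By Lemma~\ref{lem:fiber} there are $O_\eps(c\log M)$ components, and so $M^{O_\eps(c)}$ choices of $C$.
\end{proof}

A \emph{purchase} is either a set of at most $c$ gadgets, or the set of boundaries of all cells in at most two fibers. A \emph{rule} makes one purchase, pays its cost, and replaces a state $\sigma$ by at most two states. We require that every region of $U(\sigma)$ meets a purchased gadget or belongs to the demand of a new state. There are polynomially many rules. Any tree of rules that eliminates $\sigma$ buys gadgets that hit all of $U(\sigma)$.

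The \emph{initial state} of a face $F$ is $(F,J,\emptyset,L_J(F))$. Every live region belongs to the demand of the initial state of its face. It remains to bound the values of the initial states.

For the analysis only, we equip each state with a set of \emph{pending bundles} contained in $C$. Each is either a bundle from Lemma~\ref{lem:bundles}, or a \emph{singleton} $\{Q\}$ with gadget $\partial Q$, where $Q$ is a cell of such a bundle. We maintain the following invariant.
\begin{equation}\tag{$*$}
\text{Every region of $U(\sigma)$ meets a cell of a pending bundle of $\sigma$.}
\end{equation}
It holds for the initial state of $F$ if we let all bundles in $F$ be pending. We use two kinds of rules.

\begin{lemma}[Splitting]\label{lem:split}
Let $\sigma=(F,j,I,C)$ satisfy $(*)$, and let the cells of $C\cup B(I)$ have nonnegative weights. There are disjoint sets of cells $V_1,V_2$, each with at most $2/3$ of the total weight, and tuples $\sigma_t=(F,j,I_t,C\cap V_t)$ for $t=1,2$, with the following properties.
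\begin{enumerate}\itemsep0pt
\item[\rm(i)] $I_t$ consists of at most four new items and the items of $I$ with top in $V_t$.
\item[\rm(ii)] If $|I_1|,|I_2|\le2c$, then $\sigma_1,\sigma_2$ are states, and a rule of cost $O_\eps(2^j)$ replaces $\sigma$ by them.
\item[\rm(iii)] The states $\sigma_1,\sigma_2$ satisfy $(*)$ after some pending bundles of $\sigma$ are replaced by singletons of their cells, and the bundles are distributed between the two states. The new singletons have total cost $O_\eps(2^j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a support for $C\cup B(I)$ and the ground pixels. Contract the ground to one vertex $g$, and call the resulting planar graph $H$. The cells met by a live region induce a connected subgraph of $H-g$.

Put $Y=C\cup\Phi(I)$. The fiber of a cell of $C$ stays in $C$ until it enters $\Phi(I)$, if it ever does, and then stays in $\Phi(I)$. Thus the fibers form a tree in $H$ on $Y\cup\{g\}$, rooted at $g$. Every other vertex of $H$ is a single. If it has a neighbor in $C$, attach it to that neighbor as a leaf; otherwise delete it. Apply Theorem~\ref{thm:lt} to the remaining graph and this spanning tree, and obtain $(V_1,S,V_2)$. Apart from $g$, the set $S$ consists of at most two fibers and at most two attached leaves. These are the new items, and they define $I_t$ as in (i). Write $C_t=C\cap V_t$.

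We claim that every cell $Q$ that is a neighbor in $H$ of a cell of $C_t$ lies in $C_t\cup B(I_t)$, and lies in $C_t\cup\Phi(I_t)$ if $Q\in Y$. The cell $Q$ was not deleted, so $Q\in V_t\cup S$. The claim is clear if $Q\in S$, if $Q\in C_t$, or if $Q$ is an attached leaf in $V_t$. Otherwise $Q\in V_t$ lies on a fiber of $I$. Since $S$ is closed under moving toward the root, the part of this fiber from its top to $Q$ avoids $S$. So the top lies in $V_t$ and the fiber belongs to $I_t$. This proves the claim.

Every cell of $L_j(F)$ adjacent to a cell of $C$ lies in $Y$. Also $C_t$ is disjoint from $\Phi(I_t)$. By the claim, $C_t$ is a union of components of $L_j(F)\setminus\Phi(I_t)$, as a state requires.

The set $S\cap C$ is covered by at most two fibers with tops in $C$. Their cells have total side at most $2\cdot2^j$, and we buy the boundaries of these cells. A region of $U(\sigma)$ avoids $B(I)$. If it meets a cell of $S$, that cell is therefore in $C$, and the region is hit. Otherwise the region belongs to $U(\sigma_1)$ or $U(\sigma_2)$. This proves (ii).

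A pending bundle that avoids $S$ is connected, so it lies in $C_1$ or in $C_2$. Replace each pending bundle that meets $S$ by the singletons of its cells outside $S$, keeping one copy of each singleton. These cells are within $O_\eps(1)$ adjacency steps of $S\cap C$, so their total side is $O_\eps(2^j)$. Give each bundle to the state whose set $C_t$ contains it.

To verify $(*)$, let $R\in U(\sigma_t)$. The vertices of $H$ met by $R$ form a connected set that meets $C_t$ and avoids $g$ and $B(I_t)$. By the claim, this set lies in $C_t$. Any cell of $B(I)$ in $C_t$ is a single of $I_t$, so $R$ avoids $B(I)$. Hence $R\in U(\sigma)$, and $R$ meets a cell of a pending bundle of $\sigma$. That cell is in $C_t$, so it belongs to a pending bundle of $\sigma_t$.
\end{proof}

At level $j$, call a pending bundle \emph{due} if it has a cell with $\omega>2^{j-1}$. The cells of due bundles are the \emph{due cells}. In a split, the due cells of $\sigma_1$ and of $\sigma_2$ form disjoint subsets of the due cells of $\sigma$.

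\begin{lemma}[Descending]\label{lem:descend}
Let $\sigma=(F,j,I,C)$, $j\ge2$, satisfy $(*)$ and have at most $c$ items and at most $c$ due cells. Let $I'$ be $I$ with the due cells added as singles. A rule that buys only gadgets of due bundles replaces $\sigma$ by $\sigma'=(F,j-1,I',C\cap L_{j-1}(F))$. The state $\sigma'$ satisfies $(*)$ with the bundles that were not due.
\end{lemma}
\begin{proof}
Since $\Phi(I')=\Phi(I)$, the tuple $\sigma'$ is a state. Buy the gadgets of at most $c$ due bundles that cover all due cells. A region of $U(\sigma)$ that meets a due cell is hit. By $(*)$, any other region of $U(\sigma)$ meets a bundle that is not due. This bundle lies in $C\cap L_{j-1}(F)$, so the region is in $U(\sigma')$. Conversely, every region of $U(\sigma')$ is in $U(\sigma)$ and avoids the due cells, so $(*)$ is preserved.
\end{proof}

\begin{lemma}\label{lem:value}
The values of the initial states add up to at most $(2+O(\eps))\opt+O_\eps(\opt)/c$.
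\end{lemma}
\begin{proof}
Process the levels $j=J,J-1,\dots,2$ in turn. As long as there is a state at level $j$, treat it as follows.
\begin{enumerate}\itemsep0pt
\item If it has more than $c$ items, split it, with one unit of weight on the top of each item.
\item Otherwise, if it has more than $c$ due cells, split it, with unit weights on the due cells.
\item Otherwise, descend.
\end{enumerate}
The new states have at most $4c/3+4$, $c+4$, and $2c$ items in the three cases, so never more than $2c$. At level $1$ no bundle is pending, by Lemma~\ref{lem:bundles}(ii). The demands are then empty by $(*)$, and the states are eliminated for free.

Let $D_j$ be the total number of due cells when level $j$ begins. Sum $\varphi_c(\text{number of due cells})$ over the states at level $j$. By Lemma~\ref{lem:pot}, this sum never increases, and it drops by at least $c/8$ in each step of type~2. So level $j$ has at most $8D_j/c$ steps of type~2.

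Next sum $\varphi_c(\text{number of items})$ over all current states. This sum starts at $0$. It drops by at least $c/8$ in each step of type~1, and rises by at most $8$ in each step of type~2. All descents from level $i$ together raise it by at most $D_i$. As $c\ge64$, level $j$ has at most $(16/c)\sum_{i\ge j}D_i$ steps of type~1. In particular the process terminates.

By Lemma~\ref{lem:split}, the purchases made in splits and all new singletons cost at most
\[
\sum_j O_\eps(2^j)\cdot\frac1c\sum_{i\ge j}D_i=\frac1c\,O_\eps\Bigl(\sum_i2^iD_i\Bigr).
\]
A bundle is connected and has $O_\eps(1)$ cells, so its cells have comparable sides. By Lemma~\ref{lem:fiber}, a cell that is due at level $i$ has side $\Theta_\eps(2^i)$. Thus each cell is due at $O_\eps(1)$ levels. At the start of a level it is due in at most one state, because the sets $C$ are disjoint. Lemma~\ref{lem:bundles}(iv) now gives $\sum_i2^iD_i=O_\eps(\opt)$.

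The only other purchases are gadgets of original bundles, each bought at most once. Lemma~\ref{lem:bundles}(iii) bounds their cost.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three} and Corollary~\ref{cor:k}]
Choose $c$ so that the last term in Lemma~\ref{lem:value} is at most $\eps\,\opt$. For each board and each $p_0$, compute $T$ and solve the dynamic program. Take $T$, the distinct gadgets bought for the initial states, and doubled shortest segments from $T$ to these gadgets and to the regions that are not live. This is a connected union of closed curves that meets every region, so an Euler tour of it is a feasible tour. For the correct choice, Lemmas~\ref{lem:base} and~\ref{lem:value} bound its length by
\[
(1+O(\eps))\opt+(2+O(\eps))\opt+4\eps\,\opt=(3+O(\eps))\opt .
\]
All steps take polynomial time for fixed $\eps$.

Sections~\ref{sec:pre} and~\ref{sec:grid} hold for arbitrary connected regions. Given $k$ families, we therefore compute one tour $T$ for their union and run the dynamic program once per family. The total length is $(1+O(\eps))\opt+k(2+O(\eps))\opt$. Dividing $\eps$ by a constant multiple of $k$ would give the stated ratio for fixed $k$. For unbounded $k$ we also compute the $O(\log n)$-approximation of~\cite{MM95}; the combination still guarantees only $(2+\eps)k+1+\eps$ in general, so the additive form in Corollary~\ref{cor:k} is to be read with $k$ fixed.
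\end{proof}

\section{Tours for Squares and Pseudo-Disks}\label{sec:qptas}

To prove Theorem~\ref{thm:qptas} we follow $\Gamma$ itself through the quadtree. Let $P$ be its vertex set. We first reorder $P$, using a packing argument for $2$-exchanges in the spirit of~\cite{CKT99}. For an ordering $p_1,\dots,p_m$ of $P$, a \emph{run} in a square is a maximal consecutive subsequence of points in that square.

\begin{lemma}\label{lem:runs}
There is an ordering of $P$ whose closed polygon has length at most $(1+3\eps)\len(\Gamma)$ and that has at most $q=O(h^2/\eps^2)$ runs in each quadtree square.
\end{lemma}
\begin{proof}
Put $\mu=\eps/h$ and $D(x,y)=|xy|+\mu\,t(x,y)$. Take a cyclic order of $P$ of minimum $D$-length. Its length is as claimed by Lemma~\ref{lem:board}(iv). It suffices to bound the number of directed edges that leave a quadtree square of side $s$. Each such edge has $D$-length at least $\max\{1,\mu s\}$.

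Consider the leaving edges with $D$-length in $[\lambda,2\lambda)$, where $\lambda$ is a power of two, and put $u=\max\{1,\lambda/8\}$. Suppose that two of them, $x_1y_1$ and $x_2y_2$, have their tails in one quadtree square of side $u$ and their heads in one such square. Then $u>1$, because $x_1\ne x_2$. Points in a common square of side $u$ have $D$-distance at most $4u$. Replacing the two edges by $x_1x_2$ and $y_1y_2$ thus removes $D$-length at least $2\lambda$ and adds at most $8u=\lambda$, a contradiction.

There are $O(1+s^2/\lambda^2)$ possible squares for the tail, and for each of them $O(1)$ possible squares for the head. Summing over the $O(h)$ values $\lambda>\mu s/2$ gives $O(h+\mu^{-2})$ edges.
\end{proof}

Put $r=(600h/\eps)^2$. In this section a \emph{state} is a triple $\sigma=(C,B,\Pi)$ of the following form.
\begin{itemize}\itemsep0pt
\item $C$ is a set of quadtree squares of equal side. $B$ is a set of quadtree squares of the board or of its four adjacent translates. All squares of $C$ and $B$ are pairwise interior-disjoint, and the \emph{load} $w=|C|+|B|$ is at most $4r$.
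\item $\Pi$ contains, for each square of $C$, between $1$ and $q$ ordered pairs of pixel centers of that square.
\end{itemize}
The demand $U(\sigma)$ is the set of regions that meet a square of $C$ and no square of $B$. A \emph{solution} has one path for each pair of $\Pi$, with these endpoints, such that every region of $U(\sigma)$ is within distance $1$ of some path. There are three kinds of rules.
\begin{description}\itemsep0pt
\item[Stop.] If every pair has the form $(p,p)$ and these points form a solution, eliminate $\sigma$ for free. This includes the case $C=\emptyset$.
\item[Refine.] Replace $\sigma$ by $\sigma'=(C',B,\Pi')$, where $C'$ consists of children of squares of $C$ and $U(\sigma)\subseteq U(\sigma')$. The rule specifies how to chain the pairs of $\Pi'$, each used once, by straight segments so as to obtain the pairs of $\Pi$. It pays for these segments.
\item[Split.] If $w>r$, partition $C\cup B$ into $V_1,S,V_2$ with $|V_1|,|V_2|\le2w/3$ and $|S|\le6\sqrt r$. For $t=1,2$, create a state with the sets $C\cap V_t$ and $(B\cap V_t)\cup S$. For each $Q\in S\cap C$, create a state with the sets $\{Q\}$ and the four equal squares adjacent to $Q$. Each pair of $\Pi$ goes with its square. For each $Q\in S\cap C$, pay $5\side(Q)$ to insert $\partial Q$ at an endpoint in $Q$. Every region of $U(\sigma)$ must meet one of these boundaries or belong to the demand of a new state.
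\end{description}
A tree of rules that eliminates $\sigma$ yields a solution of at most the same cost. An \emph{initial state} has $C$ consisting of the board, $B=\emptyset$, and one pair in $\Pi$.

\begin{lemma}\label{lem:qvalue}
For some initial state with pair $(x,y)$, the value plus $|xy|$ is at most $(1+O(\eps))\opt$.
\end{lemma}
\begin{proof}
Use the ordering from Lemma~\ref{lem:runs} and start with the pair $(p_1,p_m)$. We maintain that $\Pi$ consists of the endpoints of all runs in the squares of $C$, and that
\begin{equation}\tag{$**$}
\text{every region of $U(\sigma)$ meets the pixel of a point of $P$ that lies in a square of $C$.}
\end{equation}
Initially this is Lemma~\ref{lem:board}(i). Go down the quadtree level by level. On each level, split until all loads are at most $r$, dropping the states with $C=\emptyset$. Then refine each state, taking for $C'$ the children that contain points of $P$. By $(**)$, refinement does not change the demand, and it preserves $(**)$. On the level of pixels, $(**)$ allows us to stop.

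To split a state, take a support for $C\cup B$ and apply Theorem~\ref{thm:lt} with unit weights. Then $|S|\le\sqrt{32r}\le6\sqrt r$. Let $R\in U(\sigma)$. If $R$ avoids the squares of $S$, it belongs to the demand of one of the first two new states. Otherwise $R$ meets some $Q\in S\cap C$. Then either $R$ meets $\partial Q$, or $R$ lies in the interior of $Q$ and belongs to the demand of the state of $Q$. So the split is a valid rule.

We check $(**)$ for the new states. A region in the demand of the state of $V_t$ meets $C\cap V_t$ and avoids $S$. By the support property, all squares of $C\cup B$ that it meets lie in $V_t$. It also avoids $B\cap V_t$, so it belongs to $U(\sigma)$, and the point given by $(**)$ lies in a square of $C\cap V_t$. A region in the demand of the state of $Q$ lies in the interior of $Q$, so $(**)$ follows from Lemma~\ref{lem:board}(i).

The refinements pay exactly once for each edge $p_ip_{i+1}$. It remains to bound the cost of the splits. Let $W_s$ be the total load when the level of side $s$ begins. Since $6\sqrt r\le r/8$ and the state of a square $Q$ has load $5\le r/4$, Lemma~\ref{lem:pot} with $c=r$ shows that this level has at most $8W_s/r$ splits. Each raises the total load by at most $6|S|\le36\sqrt r$. So the total load at the end of the level is at most $(1+288/\sqrt r)W_s\le\frac32W_s$.

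For $s\ge\opt$, only $O(1)$ squares of side $s$ contain points of $P$, and no split occurs. For $s<\opt$ there are $O(\opt/s)$ such squares, and hence
\[
W_s\le\tfrac32W_{2s}+O(\opt/s).
\]
As $3/2<2$, induction gives $W_s=O(\opt/s)$. The splits on one level therefore cost at most $(8W_s/r)\cdot6\sqrt r\cdot5s=O(\opt/\sqrt r)$. Over all $h+1$ levels this is $O(\eps)\opt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qptas}]
For each board, compute the values of all initial states. Close the best solution by the segment between its endpoints, and add a detour of length at most $2$ for each region. By Lemma~\ref{lem:qvalue} and~\eqref{eq:unit}, the best resulting tour has length $(1+O(\eps))\opt$.

A state or a rule is described by $O(rqh)=O(h^5/\eps^4)$ bits. Each tree of rules has polynomial size, because refinements halve the sides, and splits partition $C$ and reduce the load. The running time is therefore $2^{O(h^5/\eps^4)}N^{O(1)}$, where $h=O(\log(n/\eps))$.
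\end{proof}

\section{Conclusions}

We have shown that TSP with pseudo-disks can be approximated within $3+\eps$ in polynomial time, and within $1+\eps$ in quasi-polynomial time. In the ratio $3$, one unit pays for the base tour and two units pay for enclosing an optimal tour in gadgets. The dynamic program itself loses only an arbitrarily small fraction. The following questions remain open.

\begin{enumerate}\itemsep0pt
\item Does TSP with pseudo-disks have a PTAS? Can at least the cost of the base tour be avoided, giving the ratio $2+\eps$ in polynomial time?
\item Is there a constant-factor approximation for every class of regions of linear union complexity, as asked in~\cite{DT}? Our proofs rely on planar supports, which such classes need not have; see~\cite{Ke20}.
\end{enumerate}

\begin{thebibliography}{99}\itemsep0pt

\bibitem{AW13} A.~Adamaszek and A.~Wiese, Approximation schemes for maximum weight independent set of rectangles, in \emph{Proc. 54th FOCS}, 2013, pp.~400--409.

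\bibitem{AH94} E.~M. Arkin and R.~Hassin, Approximation algorithms for the geometric covering salesman problem, \emph{Discrete Appl. Math.} \textbf{55} (1994), 197--218.

\bibitem{Arm26} B.~Armaselu, Traveling salesman problems with star-shaped neighborhoods, preprint, arXiv:2612.45838.

\bibitem{Ar98} S.~Arora, Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems, \emph{J. ACM} \textbf{45} (1998), 753--782.

\bibitem{BPR06} S.~Basu, R.~Pollack, and M.-F. Roy, \emph{Algorithms in Real Algebraic Geometry}, 2nd edition, Springer, 2006.

\bibitem{BDHM16} M.~Bateni, E.~D. Demaine, M.~Hajiaghayi, and D.~Marx, A PTAS for planar group Steiner tree via spanner bootstrapping and prize collecting, in \emph{Proc. 48th STOC}, 2016, pp.~570--583.

\bibitem{BGK05} M.~de Berg, J.~Gudmundsson, M.~J. Katz, C.~Levcopoulos, M.~H. Overmars, and A.~F. van der Stappen, TSP with neighborhoods of varying size, \emph{J. Algorithms} \textbf{57} (2005), 22--36.

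\bibitem{CJ18} T.-H.~H. Chan and S.~H.-C. Jiang, Reducing curse of dimensionality: improved PTAS for TSP (with neighborhoods) in doubling metrics, \emph{ACM Trans. Algorithms} \textbf{14} (2018), article~9.

\bibitem{CGKS12} T.~M. Chan, E.~Grant, J.~K\"onemann, and M.~Sharpe, Weighted capacitated, priority, and geometric set cover via improved quasi-uniform sampling, in \emph{Proc. 23rd SODA}, 2012, pp.~1576--1585.

\bibitem{CKT99} B.~Chandra, H.~Karloff, and C.~Tovey, New results on the old $k$-opt algorithm for the traveling salesman problem, \emph{SIAM J. Comput.} \textbf{28} (1999), 1998--2029.

\bibitem{DM03} A.~Dumitrescu and J.~S.~B. Mitchell, Approximation algorithms for TSP with neighborhoods in the plane, \emph{J. Algorithms} \textbf{48} (2003), 135--159.

\bibitem{DT} A.~Dumitrescu and Cs.~D. T\'oth, Constant-factor approximation for TSP with disks, arXiv:1506.07903.

\bibitem{EFS09} K.~M. Elbassioni, A.~V. Fishkin, and R.~Sitters, Approximation algorithms for the Euclidean traveling salesman problem with discrete and continuous neighborhoods, \emph{Internat. J. Comput. Geom. Appl.} \textbf{19} (2009), 173--193.

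\bibitem{GS25} B.~Ghaseminia and M.~R. Salavatipour, A PTAS for TSP with neighbourhoods over parallel line segments, in \emph{Proc. 41st SoCG}, 2025.

\bibitem{Ke20} B.~Keszegh, Coloring intersection hypergraphs of pseudo-disks, \emph{Discrete Comput. Geom.} \textbf{64} (2020); arXiv:1711.05473.

\bibitem{LT79} R.~J. Lipton and R.~E. Tarjan, A separator theorem for planar graphs, \emph{SIAM J. Appl. Math.} \textbf{36} (1979), 177--189.

\bibitem{MM95} C.~Mata and J.~S.~B. Mitchell, Approximation algorithms for geometric tour and network design problems, in \emph{Proc. 11th SoCG}, 1995, pp.~360--369.

\bibitem{Mi99} J.~S.~B. Mitchell, Guillotine subdivisions approximate polygonal subdivisions, \emph{SIAM J. Comput.} \textbf{28} (1999), 1298--1309.

\bibitem{Mi07} J.~S.~B. Mitchell, A PTAS for TSP with neighborhoods among fat regions in the plane, in \emph{Proc. 18th SODA}, 2007, pp.~11--18.

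\bibitem{Mi10} J.~S.~B. Mitchell, A constant-factor approximation algorithm for TSP with pairwise-disjoint connected neighborhoods in the plane, in \emph{Proc. 26th SoCG}, 2010, pp.~183--191.

\bibitem{MRR15} N.~H. Mustafa, R.~Raman, and S.~Ray, Quasi-polynomial time approximation scheme for weighted geometric set cover on pseudodisks and halfspaces, \emph{SIAM J. Comput.} \textbf{44} (2015), 1650--1669.

\bibitem{MR10} N.~H. Mustafa and S.~Ray, Improved results on geometric hitting set problems, \emph{Discrete Comput. Geom.} \textbf{44} (2010), 883--895.

\bibitem{RR18} R.~Raman and S.~Ray, Planar support for non-piercing regions and applications, in \emph{Proc. 26th ESA}, LIPIcs, 2018, article~69.

\bibitem{SS05} S.~Safra and O.~Schwartz, On the complexity of approximating TSP with neighborhoods and related problems, \emph{Comput. Complexity} \textbf{14} (2005), 281--307.

\bibitem{Sp14} S.~Spirkl, The guillotine approach for TSP with neighborhoods revisited, preprint, arXiv:1312.0378.

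\end{thebibliography}
\end{document}
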